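\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}
\newtheorem{pro}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newenvironment{rem}{\par\medskip\refstepcounter{theo}\noindent\textbf{Remark \thetheo\ }}{\hfill$\square$\par\medskip}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent\textbf{#1}\par\smallskip\noindent}{\hfill$\blacksquare$\par\medskip}

\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\pa}{\partial}
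\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\wi}{\widetilde}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Set-valued duals and strong stationary times\\ for hypoelliptic diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set-valued dual process, in the sense of Diaconis and Fill, is constructed for any smooth diffusion on a closed manifold which has a smooth positive invariant density. No ellipticity is assumed. If the parabolic H\"ormander condition holds at a point, the corresponding singleton is an entrance boundary: the dual can be started from it in exactly one way, and its volume is immediately positive. The existence part uses neither Malliavin calculus nor the hypoellipticity theorem, so it gives a proof by duality that the transition probabilities have densities. If the condition holds everywhere, the dual covers the manifold at a time with exponential tails, and this time is a strong stationary time.
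\end{abstract}

\section{Introduction}

Stopping an ergodic Markov process at a strong stationary time yields an exact sample of its invariant law, independent of the time at which it is taken. Aldous and Diaconis \cite{AD} studied these times for finite chains. Diaconis and Fill \cite{DF} obtained them as absorption times of dual processes, typically random sets inside which the chain is already at equilibrium. For one-dimensional diffusions, duals were built by Miclo \cite{M1} and by Fill and Lyzinski \cite{FL}. The dual of \cite{M1} is a random segment, for which singletons are an entrance boundary. That paper asks for a similar process for \emph{hypoelliptic} diffusions in higher dimension, and points out that absolute continuity of the time marginals would follow.

Miclo \cite{M2} carried out this program for one-dimensional examples. For elliptic diffusions on manifolds, Coulibaly-Pasquier and Miclo \cite{CM} identified the dual as a stochastic modification of the mean curvature flow. They constructed it from a smooth domain up to a positive stopping time, and it was coupled with Brownian motion in \cite{ACM1}. Global solutions have been obtained under symmetry assumptions, see \cite{ACM2,BC} and the references there. We treat the hypoelliptic question on closed manifolds of any dimension, for brackets of any order, including those which involve the drift.

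\medskip
Let $M$ be a connected compact manifold of dimension $d$, without boundary. Let $X$ be the diffusion with semi-group $(P_t)_{t\ge0}$ generated by
\[
L:=A_0+\sum_{i=1}^m A_i^2,
\]
where the $A_i$ are smooth vector fields. We assume that $X$ has an invariant probability $\mu$ with a smooth positive density. We write $\ip{\cdot}{\cdot}$ for the scalar product of $L^2(\mu)$ and $\dagger$ for adjoints. Sums over $i$ run from $1$ to $m$.

A \emph{bracket} is a field $[A_{i_1},[A_{i_2},\dots,[A_{i_{k-1}},A_{i_k}]\dots]]$ with $k\geq1$ and $i_k\neq0$. Its weight is the number of non-zero indices plus twice the number of zero indices. Let $\fg_k$ be the real span of the brackets of weight at most $k$. The parabolic H\"ormander condition at $x$ is
\[
(\mathrm H_x)\qquad \fg_k(x)=T_xM\quad\text{for some }k,
\]
and we then set $q(x):=\sum_k k\,(\dim\fg_k(x)-\dim\fg_{k-1}(x))$.

Let $\cD$ be the space of Borel subsets of $M$ modulo null sets, and let $\cD_+$ consist of those of positive measure. The state space $E^*$ of the dual is the disjoint union of $\cD_+$ and of the singletons. The link is
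\[
\Lambda(D,\cdot):=\mu(\,\cdot\mid D)\quad\text{for }D\in\cD_+,\qquad \Lambda(\{x\},\cdot):=\delta_x .
\]
We give $E^*$ the topology induced by $D\mapsto(\Lambda(D,\cdot),\mu(D))$, with weak convergence on the first factor. On $\cD_+$ this is the $L^1$ topology.

For a bounded function $u$, let $|Au|$ be the total variation of the vector-valued distribution $(A_1u,\dots,A_mu)$. For smooth $f\ge0$,
\[
|Au|(f)=\sup\Big\{\sum_i\ip{u}{A_i^\dagger g_i}\ :\ g\in C^\infty(M,\RR^m),\ |g|\le f\Big\}.
\]
The measure $\sigma_D:=|A\un_D|$ is the perimeter of $D$ seen by the noise. Given a real Brownian motion $B$, consider the equation
\begin{equation}\label{flow}
\ip{\un_{D_t}}{f}=\ip{\un_{D_0}}{f}+\int_0^t\ip{\un_{D_s}}{Lf}\,ds+\sqrt2\int_0^t\sigma_{D_s}(f)\,dB_s,\qquad f\in C^\infty(M).
\end{equation}

\begin{pro}\label{wellposed}
For every $D_0\in\cD$, equation \eqref{flow} has a unique adapted, weakly continuous solution with $\EE\int_0^T\sigma_{D_t}(M)^2dt<\infty$ for all $T$. This solution is continuous in $L^1(\mu)$.
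\end{pro}

The volume $V_t:=\mu(D_t)$ is a martingale. The \emph{dual process} is the Doob transform of \eqref{flow} by the volume. Its law $\PP^*$ has density $V_t/V_0$ up to time $t$, and its semi-group on $\cD_+$ is
\[
Q_tF(D_0):=\EE[V_tF(D_t)]/V_0 .
\]
By Girsanov's theorem, $V$ is under $\PP^*$ a Bessel process of dimension 3 run with the clock $2\int_0^t\sigma_{D_s}(M)^2ds$. For elliptic $L$ and smooth domains, we get the weak form of the evolutions of \cite{M1,CM}. Here is the main result.

\begin{theo}\label{main}
Assume $(\mathrm H_{x_0})$.
\begin{itemize}
\item[(i)] There is a continuous $E^*$-valued process $D$ with $D_0=\{x_0\}$ which stays in $\cD_+$ at all positive times and is Markovian there with semi-group $(Q_t)$. Its law is unique. For $t>0$, the law of $D_t$ is the limit of $Q_t(D^n,\cdot)$ whenever $\Lambda(D^n,\cdot)\to\delta_{x_0}$.
\item[(ii)] The variables $\mu(D_t)/t^{q(x_0)/2}$ are tight in $(0,\infty)$ as $t\to0$.
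\item[(iii)] $D$ can be coupled with $X$ started from $x_0$ so that $X$ remains Markovian in the joint filtration and, for any finite stopping time $\tau$ of $D$, the law of $X_\tau$ given $D_{[0,\tau]}$ is $\Lambda(D_\tau,\cdot)$.
\end{itemize}
\end{theo}

\begin{theo}\label{sst}
Assume $(\mathrm H_x)$ for all $x\in M$, and let $\tau^*:=\inf\{t\ge0: D_t=M\}$. There are $C,c>0$ such that $\PP^*[\tau^*>t]\le Ce^{-ct}$ for every initial state in $E^*$. For every initial law of $X$, the covering time $\tau^*$ of the dual started from $\{X_0\}$ is a strong stationary time for $X$.
\end{theo}

\begin{rem}
Theorem \ref{main} gives $P_t(x_0,\cdot)=\EE^*[\Lambda(D_t,\cdot)]$, so $P_t(x_0,\cdot)$ has a density. This conclusion is classical \cite{H,Ma}, but its derivation in Sections \ref{secflow}--\ref{secentr} is independent of these works' regularity theorems. H\"ormander's theorem is used only for uniqueness, in Section \ref{secuniq}. For analytic vector fields, $(\mathrm H_{x_0})$ is also necessary for (i): if it fails, Nagano's theorem \cite{Na} confines $(t,X_t)$ for a while to a null submanifold of $\RR\times M$.
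\end{rem}

\begin{rem}
For an elliptic generator, the isoperimetric inequality bounds the clock of the Bessel process from below. No such inequality is available here. For $L=\pa_x^2+\sin(x)\pa_y$ on the two-dimensional torus, $(\mathrm H)$ holds everywhere, yet all strips $\{a<y<b\}$ have $\sigma_D=0$. Its replacement is the space-time estimate of Proposition \ref{estimate}. Unlike in the question of \cite{M1}, our sets are defined up to null sets, and we do not claim that they are open. We do not treat non-compact manifolds.
\end{rem}

Several ingredients are borrowed. Solutions of \eqref{flow} are obtained as limits of the evolving sets of Morris and Peres \cite{MP}. They are compared by doubling the variables, as in Kruzhkov \cite{Kr}; for a different, pathwise approach to noisy geometric flows, see Lions and Souganidis \cite{LS}. Measuring regularity along vector fields by finite differences is due to H\"ormander \cite{H}, with an $L^1$ version for stationary densities in \cite{BBP}. The induction with a small gain for each bracket follows the pattern of Kohn \cite{Ko}. The graded coordinates are those of control theory \cite{BS,He}.

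\medskip
The plan is as follows. Section \ref{secflow} solves \eqref{flow}. Section \ref{secbr} shows that the brackets prevent small sets from keeping their size. Sections \ref{secentr} and \ref{secuniq} establish existence and uniqueness of the entrance law. Section \ref{seccov} bounds the covering time, and Section \ref{secint} constructs the coupling. An appendix deals with the coordinates.

\section{Construction of the dual process}\label{secflow}

We prove Proposition \ref{wellposed} and collect the properties of the dual which do not depend on brackets.

Since $\mu$ is invariant, $L^\dagger=\widehat A_0+\sum_iA_i^2$ with $\widehat A_0:=-A_0+2\sum_i(\mathrm{div}_\mu A_i)A_i$. Let $\Phi$ be the stochastic flow
\[
d\Phi_t=\widehat A_0(\Phi_t)\,dt+\sqrt2\sum_iA_i(\Phi_t)\circ dW^i_t,
\]
where $W$ is independent of $B$. Then $P_t^\dagger f=\EE_W[f\circ\Phi_t]$. Recall from \cite{Ku} that the stochastic flows of smooth compactly supported fields consist of diffeomorphisms. Their $C^k$ norms, and those of their inverses, have moments of all orders, locally uniformly in time.

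A \emph{relaxed solution} is an adapted, weakly continuous process $u$ of functions $M\to[0,1]$, together with predictable measures $\sigma_t\geq0$ satisfying $\EE\int_0^T\sigma_t(M)^2dt<\infty$ for all $T$, such that
\begin{equation}\label{relaxed}
d\ip{u_t}{f}=\ip{u_t}{Lf}\,dt+\sqrt2\,\sigma_t(f)\,dB_t,\qquad \sigma_t\ge|Au_t|\quad dt\otimes\PP\text{-a.e.}
\end{equation}
The equation extends to time-dependent $f$, with $\pa_t+L$ in place of $L$. In particular
\begin{equation}\label{mild}
\ip{u_t}{f}=\ip{u_0}{P_tf}+\sqrt2\int_0^t\sigma_s(P_{t-s}f)\,dB_s .
\end{equation}
Note that $1-u$ is a relaxed solution driven by $-B$.

\begin{lem}
For every $D\in\cD$, there is a relaxed solution with $u_0=\un_D$ which is adapted to the filtration of $B$.
\end{lem}

\begin{proof}
Let $\Gamma$ be the standard Gaussian distribution function and $\iota:=\Gamma'\circ\Gamma^{-1}$. If $\zeta$ is standard Gaussian and $Y\in[0,1]$ has mean $p$, then $\EE[\zeta Y]\le\iota(p)$, with equality for $Y=\un_{\{p>\Gamma(-\zeta)\}}$. For $h=2^{-n}$, put $\zeta_k:=(B_{(k+1)h}-B_{kh})/\sqrt h$ and define the evolving sets
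\[
u^h_0:=\un_D,\qquad p_k:=P_h^\dagger u^h_k,\qquad u^h_{k+1}:=\un_{\{p_k>\Gamma(-\zeta_k)\}} .
\]
For smooth $f$, the sequence
\[
\cM^h_k(f):=\ip{u^h_k}{f}-\ip{\un_D}{f}-\sum_{j<k}\ip{u^h_j}{P_hf-f}
\]
is a martingale, bounded uniformly in $h$ as long as $kh$ is bounded. The conditional covariance of its $(k+1)$-th increment with that of $B$ is $\sqrt h\,\ip{\iota(p_k)}{f}$.

Let $|g|\le f$. Since $p_k(x)=\EE_W[u_k^h(\Phi_hx)]$,
\[
\sqrt h\,\ip{\iota(p_k)}{f}\ge\int\EE_W\big[u^h_k(\Phi_hx)\,g(x)\cdot W_h\big]\,\mu(dx)=\sqrt2\,h\sum_i\ip{u^h_k}{A_i^\dagger g_i}+O(h^{3/2}).
\]
The expansion is uniform in $u_k^h$. Indeed, the density $g_{i,s}$ of the image of $g_i\mu$ by $\Phi_s$ solves $dg_{i,s}=Lg_{i,s}\,ds+\sqrt2\sum_jA_j^\dagger g_{i,s}\,dW^j_s$.

Along a subsequence, the step processes $u^h_{\lfloor t/h\rfloor}$ converge weakly in $L^2([0,T]\times\Omega\times M)$, for every integer $T$, to a predictable $u$ with values in $[0,1]$. We may assume that $\cM^h_{T/h}(f)$ converges weakly too, for $f$ in a countable dense $\mathbb Q$-subspace of $C^\infty(M)$ containing $1$. The limits define square integrable Brownian martingales $\sqrt2\int_0^t\sigma_s(f)\,dB_s$, and the integrated equation \eqref{relaxed} holds for a.e.\ $(t,\omega)$.

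Multiply the covariance inequality by a bounded non-negative variable measurable at a dyadic time, sum up to a later dyadic time, and pass to the limit. This gives $\sigma_t(f)\ge\sum_i\ip{u_t}{A_i^\dagger g_i}$ a.e. Using countably many pairs $(f,g)$, first with $g=0$, we see that $\sigma_t$ extends to a measure dominating $|Au_t|$. Finally the integrated equation provides a weakly continuous version of $u$.
\end{proof}

\begin{lem}\label{double}
Let $u,u'$ be relaxed solutions driven by the same $B$. Let $T>0$ and let $\varphi\ge0$ be smooth on $M^2$. Then
\[
R_s:=\EE_W\iint\varphi(x,y)\,u_s(\Phi_{T-s}x)\,\big(1-u'_s(\Phi_{T-s}y)\big)\,\mu(dx)\mu(dy)
\]
is a continuous supermartingale on $[0,T]$. Its drift is
\[
-2\Big(\sigma_s\otimes\sigma'_s-\sum_iA_iu_s\otimes A_iu'_s\Big)(\varphi_s),
\]
where $\varphi_s$ is the density of the mean image of $\varphi\,\mu\otimes\mu$ by $\Phi_{T-s}\times\Phi_{T-s}$.
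\end{lem}

\begin{proof}
We have $R_s=\iint\varphi_s\,u_s\otimes(1-u_s')\,d\mu\,d\mu$. The two-point motion of $\Phi$ has generator $L^\dagger_x+L^\dagger_y+2\sum_iA_{i,x}A_{i,y}$, so the smooth function $\varphi_s\ge0$ solves
\[
(\pa_s+L_x+L_y)\varphi_s=-2\sum_iA_{i,x}^\dagger A_{i,y}^\dagger\varphi_s .
\]
It\^o's product formula applies to product test functions, and by density to $\varphi_s$. Since $A_i(1-u')=-A_iu'$, it gives the stated drift. This drift is non-positive, because $\sum_iA_iu\otimes A_iu'\le|Au|\otimes|Au'|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wellposed}]
Fix a Riemannian distance on $M$. Take kernels $0\le\varphi^\ep\le C\ep^{-d}$, supported by $\{\mathrm{dist}\le\ep\}$, at least $c\ep^{-d}$ on $\{\mathrm{dist}\le\ep/2\}$, and with $\int\varphi^\ep(x,y)\mu(dy)=1$. Translations are continuous in $L^1$ and $\mu$ is invariant. Hence, for every $s$ and every realization, $R^\ep_s\to\ip{u_s}{1-u'_s}$ as $\ep\to0$.

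Take $u'=u$ with $u_0=\un_{D_0}$. Then $R_0^\ep\to0$, so $\sup_sR^\ep_s\to0$ in probability by the maximal inequality. Thus a.s.\ $u_s$ is an indicator function $\un_{D_s}$ for all $s$. For indicator functions, weak continuity implies $L^1$ continuity. For two such solutions,
\begin{equation}\label{contraction}
\mu(D_t\setminus D'_t)\ \text{ is a supermartingale},
\end{equation}
and uniqueness follows.

It remains to show that the measure $n_s:=\sigma_s-|Au_s|$ vanishes. By Lemma \ref{double},
\[
2\,\EE\int_0^T(n_s\otimes n_s)(\varphi^\ep_s)\,ds\le R^\ep_0\to0.
\]
With probability at least $1/2$, $\Phi_{T-s}$ is bi-Lipschitz with a fixed constant. So $\varphi^\ep_s\ge c\ep^{-d}$ on $\{\mathrm{dist}\le c\ep\}$. Cut $M$ into $O(\ep^{-d})$ cells of diameter at most $c\ep$. The Cauchy--Schwarz inequality gives $(n_s\otimes n_s)(\varphi_s^\ep)\ge c\,n_s(M)^2$, so $n=0$.
\end{proof}

By \eqref{contraction}, the evolution preserves inclusions and depends continuously on $D_0$. Together with uniqueness, this gives the strong Markov property. The next inequality is how the drift will enter the estimates.

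\begin{lem}\label{twopoint}
Let $u_t=\un_{D_t}$ solve \eqref{flow}, and let $t,h\ge0$. For all $x,y$ in a subset of $M$ of full measure,
\[
\EE|u_{t+h}(x)-u_{t+h}(y)|\le\EE\,\EE_W|u_t(\Phi_hx)-u_t(\Phi_hy)| .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{double} with $u'=u$, $T=t+h$ and arbitrary $\varphi$, and symmetrize. This proves the inequality for almost every pair $(x,y)$. Each side is the distance between two values of a bounded measurable map from $M$ to a separable $L^1$ space. So the inequality extends to all pairs of Lebesgue points of these two maps.
\end{proof}

We turn to the dual. Formula \eqref{mild} gives the intertwining relation
\begin{equation}\label{inter}
Q_t\Lambda=\Lambda P_t .
\end{equation}
Under $\PP^*$, the process $1/V_t$ is a supermartingale. Moreover, for smooth $f$ on $\RR_+\times M$,
\begin{equation}\label{mart}
\Lambda(D_t,f_t)-\int_0^t\Lambda(D_s,(\pa_s+L)f_s)\,ds\quad\text{is a $\PP^*$-martingale},
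\end{equation}
since its product with $V_t$ is a $\PP$-martingale.

Endow $\cD_+$ with the distance $\varrho(D,D'):=\mu(D\triangle D')/\mu(D\cup D')$. It is complete and separable, and it induces the $L^1$ topology. Let $\cL$ be the set of $1$-Lipschitz functions $\cD_+\to[0,1]$. Weak convergence of laws on $\cD_+$ is metrized by $\mathbf d(N,N'):=\sup_{F\in\cL}|N[F]-N'[F]|$. The following bound does not deteriorate for small sets.

\begin{lem}\label{lip}
For $t\ge0$ and $D,D'\in\cD_+$, we have $\mathbf d(Q_t(D,\cdot),Q_t(D',\cdot))\le3\varrho(D,D')$.
\end{lem}

\begin{proof}
Since $\varrho(D,D')=\varrho(D,D\cup D')+\varrho(D',D\cup D')$, we may assume $D'\subset D$. For $F\in\cL$ we have $|\mu(D)F(D)-\mu(D')F(D')|\le2\mu(D\setminus D')$, also when $D'$ is null. Apply this to $D'_t\subset D_t$, whose difference has mean volume $\mu(D\setminus D')$. We get
\[
|\mu(D)Q_tF(D)-\mu(D')Q_tF(D')|\le2\mu(D\setminus D'),
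\]
and the result follows on dividing by $\mu(D)$.
\end{proof}

\section{Brackets and small sets}\label{secbr}

From here to the end of Section \ref{secuniq} we assume $(\mathrm H_{x_0})$ and write $q=q(x_0)$. In this section we obtain a regularity estimate for \eqref{flow} near $x_0$, uniformly over all small scales.

Choose brackets $Y_1,\dots,Y_d$ of weights $w_1\le\dots\le w_d$ such that, for each $k$, the $Y_j(x_0)$ with $w_j\le k$ form a basis of $\fg_k(x_0)$. Then $q=\sum_jw_j$. For $\la>0$ put
\[
\kappa_t(\xi):=e^{\la^2tA_0}\,e^{\la^{w_1}\xi_1Y_1}\cdots e^{\la^{w_d}\xi_dY_d}\,x_0 .
\]
On any bounded region of $\RR^{1+d}$, the map $(t,\xi)\mapsto(\la^2t,\kappa_t(\xi))$ is a chart of $\RR\times M$ when $\la$ is small. In this chart $\la^2(\pa_t+A_0)$ becomes $\pa_t$, and $\la A_i$ becomes a \emph{spatial} field $Z_i$, that is, one without time component. Give degree $2$ to $t$ and degree $w_j$ to $\xi_j$. The next lemma is proved in the appendix.

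\begin{lem}\label{chart}
As $\la\to0$, the following convergences hold locally in $C^\infty$.
\begin{itemize}
\item[(a)] $Z_i\to\bar Z_i$, whose $j$-th component is a homogeneous polynomial of degree $w_j-1$.
\item[(b)] $\la^{w_j}Y_j\to\bar Y_j$, and the $\bar Y_j$ form a basis of $\RR^d$ at every point.
\item[(c)] $\mu$ becomes $v_\la\,\mu_\la(t,\xi)\,d\xi$, where $v_\la$ is proportional to $\la^q$ and $\mu_\la\to1$.
\end{itemize}
\end{lem}

Let $\BB_r$ be the Euclidean ball of radius $r$ centered at $0$ in $\RR^d$. The rescaled objects are
\[
U(t,\xi):=\un_{D_{\la^2t}}(\kappa_t(\xi)),\qquad \wi V_t:=V_{\la^2t}/v_\la,\qquad \wi B_t:=B_{\la^2t}/\la .
\]
Let $\nu_t$ and $\wi\sigma_t$ be the measures $\Lambda(D_{\la^2t},\cdot)$ and $(\la/v_\la)\sigma_{D_{\la^2t}}$, read in the chart. Thus $\wi\sigma_t$ is the total variation of $(Z_iU)_i$ with respect to $\mu_\la d\xi$. For compactly supported $\varphi$, \eqref{flow} becomes
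\begin{equation}\label{scaled}
d\int\varphi U\mu_\la\,d\xi=\int\Big(\pa_t\varphi+\sum_iZ_i^2\varphi\Big)U\mu_\la\,d\xi\,dt+\sqrt2\,\wi\sigma_t(\varphi)\,d\wi B_t .
\end{equation}
The flow $\Phi$, with the time coordinate running backwards, is generated by $Z_0+\sum_iZ_i^2$, where
\[
Z_0:=-\pa_t+2\la\sum_i(\mathrm{div}_\mu A_i)Z_i\ \longrightarrow\ -\pa_t .
\]

\begin{pro}\label{estimate}
There are $\delta,\la_0,r_0>0$, and for each $\vartheta\in(0,1)$ a constant $C_\vartheta$, with the following property. Let $\la\le\la_0$, $r\le r_0$ and $s\in[0,1]$. Start \eqref{flow} at time $\la^2s$ from any set, and put $\alpha:=\wi V_s$. Then
\[
\int_{s+r^{\delta/2}}^2\int_{\BB_1}\fint_{|e|\le r}\EE|U(t,\xi+e)-U(t,\xi)|\,de\,d\xi\,dt\le C_\vartheta\,r^\delta\,(\alpha+\alpha^{1-\vartheta}).
\]
\end{pro}

\begin{proof}
Unless otherwise stated, constants do not depend on $\la$, $s$, $r$, the initial set, or the region $K$ below. Put $\cO:=[s,3]\times\BB_2$. We cut off the $Z_i$, $i\ge1$, outside a fixed neighborhood of $[0,3]\times\BB_3$, and correspondingly the spatial part of $Z_0$. All fields then have uniformly bounded derivatives on $\RR^{1+d}$.

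\smallskip\noindent\emph{Step 1: elementary bounds.} Put $\Pi:=\alpha+\EE\int_s^3\wi\sigma_t(\BB_2)\,dt$. Apply \eqref{scaled} to a cut-off function $\chi\ge\un_{\BB_2}$ supported by $\BB_3$, and take the covariance with $\wi B_3-\wi B_s$. This bounds $\Pi-\alpha$ by $\EE[|\wi B_3-\wi B_s|\,Y]$, where $0\le Y\le C$ and $\EE[Y]\le C\alpha$. By H\"older's inequality,
\begin{equation}\label{Pi}
\Pi\le C_\vartheta(\alpha+\alpha^{1-\vartheta}).
\end{equation}

For points $z,z'$ of the same time slice, let $G(z,z'):=\EE|U(z)-U(z')|$. This function satisfies the triangle inequality. For $K\subset\cO$ and a spatial field $b$, define
\[
\cI_K(b):=\int_KG(z,z+b(z))\,dz,\qquad \omega_K(r):=\sup_{\rho\le r}\int_K\fint_{|e|\le\rho}G(z,z+e)\,de\,dz .
\]
Let $K^\ep$ be the $\ep$-neighborhood of $K$ in $\RR^{1+d}$. The next three bounds hold for small $\ep$, $\rho$ and $a$, as long as the enlarged regions stay in $\cO$.

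Suppose that $\psi,\psi'$ are $\ep$-close to the identity in $C^1$, have the same time component, and satisfy $|\psi-\psi'|\le\rho$. Insert the point $\psi z+e$, average over $|e|\le\rho$ and change variables. This gives
\begin{equation}\label{close}
\int_KG(\psi z,\psi'z)\,dz\le C\,\omega_{K^\ep}(2\rho).
\end{equation}
Let $b_1,\dots,b_n$ be a bounded number of spatial fields of $C^1$ norm at most $\ep$. The composition of the maps $\mathrm{id}+b_k$ is $\mathrm{id}+\sum_kb_k+O(\ep^2)$, so
\begin{equation}\label{sum}
\cI_K\Big(\sum_kb_k\Big)\le C\sum_k\cI_{K^{C\ep}}(b_k)+C\,\omega_{K^{C\ep}}(C\ep^2).
\end{equation}
Finally, integrating the measure $Z_iU$ along the flow of $Z_i$, $i\ge1$, gives
\begin{equation}\label{BV}
\int_KG(z,e^{aZ_i}z)\,dz\le C|a|\,\Pi .
\end{equation}

\smallskip\noindent\emph{Step 2: brackets with the noise.} Consider a spatial field $Z$ whose derivatives are bounded uniformly in $\la$. Call it \emph{$\delta$-regular}, for $0<\delta\le1/4$, if
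\[
\cI_K(aZ)\le C\big(\omega_{K^{r^\delta}}(r^{1+\delta})+r^\delta\Pi\big)
\]
whenever $r$ is small, $|a|\le r^{1-\delta}$ and $K^{r^\delta}\subset\cO$. The property persists when $\delta$ decreases. By \eqref{close} and \eqref{BV}, the fields $Z_1,\dots,Z_m$ are $1/4$-regular.

Let $Z$ be $\delta$-regular and let $j\ge1$. We claim that $[Z_j,Z]$ is $\delta'$-regular, with $\delta':=\delta/20$. Given $|c|\le r^{1-\delta'}$, put
\[
h:=r^{\delta/2},\qquad a:=c/h,\qquad b:=a\,(Z+h[Z_j,Z]).
\]
Then $|a|\le r^{1-\delta}$ and
\begin{equation}\label{exponents}
h^{1/3}=o(r^{\delta'}),\qquad |a|h^{5/4}+a^2=o(r^{1+\delta'}).
\end{equation}
So we can afford to enlarge $K$ by $O(h^{1/3})$, to make errors of position of size $O(|a|h^{5/4}+a^2)$ in \eqref{close}, and to add $O(h\Pi)$. Since $c[Z_j,Z]=b-aZ$, by \eqref{sum} it is enough to bound $\cI_K(b)$.

Let $\psi:=e^{hZ_j}$. By \eqref{BV} and the triangle inequality,
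\[
\cI_K(b)\le\int_KG\big(\psi z,\psi(z+b(z))\big)\,dz+Ch\,\Pi .
\]
The pull-back of $Z$ is $\psi^*Z=Z+h[Z_j,Z]+O(h^2)$, hence
\[
\psi(z+b(z))=\psi z+aZ(\psi z)+O(|a|h^2+a^2).
\]
By \eqref{close}, the last integral is bounded by $C\,\cI_{K^{Ch}}(aZ)$ plus an affordable error. This proves the claim.

\smallskip\noindent\emph{Step 3: brackets with the drift.} Let $Z$ be regular. By Step 2 we may assume that $Z$, $[Z_i,Z]$ and $[Z_k,[Z_i,Z]]$ are $\delta$-regular for all $i,k\ge1$. We show that $[Z_0,Z]$ is $\delta'$-regular. Keep the notation of Step 2, now with $j=0$. There is no analogue of \eqref{BV} for $Z_0$, and we use Lemma \ref{twopoint} instead.

Let $\Psi$ be the stochastic flow of $Z_0+\sum_iZ_i^2$. We still write $W$ for its driving Brownian motion. For any smooth field $Y$,
\[
d\Psi_t^*Y=\Psi_t^*[Z_0,Y]\,dt+\sqrt2\sum_i\Psi_t^*[Z_i,Y]\circ dW^i_t .
\]
Put $I_{ki}:=\int_0^hW^k_t\circ dW^i_t$ and
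\[
Z':=Z-\sqrt2\sum_iW^i_h[Z_i,Z]+2\sum_{i,k}(W^k_hW^i_h-I_{ki})\,[Z_k,[Z_i,Z]].
\]
Iterating the previous equation, the terms containing $W_h$ and $I_{ki}$ cancel, and
\[
\Psi_h^*Z'=Z+h[Z_0,Z]+\mathcal R .
\]
The uniform norm of $\mathcal R$ is $O(h^{3/2})$ in every $L^p$, by the moment bounds on derivatives and the Sobolev embedding. So there is an event $E$ of probability $1-O(h^2)$ on which $|\mathcal R|\le h^{5/4}$, the coefficients in $Z'$ are at most $1$ in absolute value, and $\|\Psi_t-\mathrm{id}\|_{C^2}\le h^{1/3}$ for $t\le h$.

On $E$, the flow $\Psi$ coincides near $\cO$ with the rescaled flow $\Phi$. Lemma \ref{twopoint} yields
\[
\cI_K(b)\le\EE_W\Big[\un_E\int_KG\big(\Psi_hz,\Psi_h(z+b(z))\big)\,dz\Big]+Ch\alpha .
\]
For the last term, on the complement of $E$ we bounded $|u_t(\Phi x)-u_t(\Phi y)|$ by $u_t(\Phi x)+u_t(\Phi y)$. We then changed variables on $M$ and applied the Cauchy--Schwarz inequality to the Jacobian. On $E$,
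\[
\Psi_h(z+b(z))=\Psi_hz+aZ'(\Psi_hz)+O(|a|h^{5/4}+a^2),
\]
and $Z'$ is a combination of $\delta$-regular fields with coefficients bounded by $1$. We conclude by \eqref{close}, \eqref{sum} and \eqref{exponents}, as in Step 2.

\smallskip\noindent\emph{Step 4: iteration.} All brackets of $Z_0,\dots,Z_m$ are thus regular. Let $Y_j'$ be the one with the same indices as $Y_j$. It converges to $\pm\bar Y_j$, so for small $\la$ the $Y'_j$ form a uniformly non-degenerate basis on $\cO$. Make the linear change of variables $e=\sum_ja_jY_j'(z)$ in the definition of $\omega_K$ and use \eqref{sum}. For some $\delta>0$ we obtain
\[
\omega_K(r)\le C\big(\omega_{K^{r^\delta}}(r^{1+\delta})+r^\delta\Pi\big).
\]
Iterate this from $K:=[s+r^{\delta/2},2]\times\BB_1$, with $r_k:=r^{(1+\delta)^k}$. For small $r$ the total enlargement $\sum_kr_k^\delta$ is less than $r^{\delta/2}$, and $\sum_kC^kr_k^\delta\le2r^\delta$. Hence
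\[
\omega_K(r)\le C^k\omega_{\cO}(r_k)+2Cr^\delta\Pi\qquad\text{for all }k.
\]
Suppose that the initial set has a smooth boundary. Lemma \ref{twopoint}, applied from the initial time, gives
\[
\iint_{\mathrm{dist}(x,y)\le\rho}\EE|u_t(x)-u_t(y)|\,\mu(dx)\mu(dy)=O(\rho^{d+1}).
\]
So $\omega_\cO(\rho)=O(\rho)$, with a constant depending on $\la$ and on the set. Therefore $C^k\omega_\cO(r_k)\to0$, and \eqref{Pi} gives the proposition for such sets. They are dense in $\cD$, and the inequality passes to the limit by \eqref{contraction}.
\end{proof}

A set of small volume cannot be nearly invariant under translations. This gives the substitute for the isoperimetric inequality.

\begin{cor}\label{small}
There are $\gamma,a_0>0$ such that, in the setting of Proposition \ref{estimate} and for $0<\alpha\le a_0$,
\[
\int_{s+\alpha^\gamma}^2\EE\big[\wi V_t\,\nu_t(\BB_1)\,;\ 0<\wi V_t\le\sqrt\alpha\,\big]\,dt\le\alpha^{1+3\gamma}.
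\]
\end{cor}

\begin{proof}
Take $r=C\alpha^{1/(2d)}$ with $C$ large. If $\wi V_t\le\sqrt\alpha$, then $U(t,\cdot)$ has mean at most $1/2$ on every ball of radius $r$ centered in $\BB_1$. Thus
\[
\fint_{|e|\le r}|U(t,\xi+e)-U(t,\xi)|\,de\ge U(t,\xi)/2 .
\]
Apply Proposition \ref{estimate} with $\vartheta=\gamma:=\delta/(10d)$. For small $\alpha$ we have $r^{\delta/2}\le\alpha^\gamma$, and its right-hand side is $O(\alpha^{1+4\gamma})$.
\end{proof}

\section{Entrance from a singleton}\label{secentr}

We now prove the existence part of Theorem \ref{main}. An \emph{entrance law} at $x_0$ is a family $N=(N_t)_{t>0}$ of probabilities on $\cD_+$ such that
\[
N_tQ_s=N_{t+s},\qquad N_t\Lambda=P_t(x_0,\cdot).
\]
It defines a dual process on the time interval $(0,\infty)$. Let $\cN$ be the convex set of entrance laws, with the topology of weak convergence of each $N_t$.

\begin{lem}\label{early}
For every $\ep\in(0,1/2]$ there are $t_0\in(0,\ep)$, $b>0$ and a finite family $\cS$ of non-empty finite unions of open cubes in $\BB_\ep$ with the following property. Let $\la\le\la_0$. Suppose that the dual follows an entrance law, or starts from a set $D_0$ with $\Lambda(D_0,\cdot)$ close enough to $\delta_{x_0}$, depending on $\ep$ and $\la$. Then:
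\begin{itemize}
\item[(a)] $\PP^*[\wi V_t<b]\le\ep$ for all $t\ge t_0$;
\item[(b)] for some $s\in[2t_0,3t_0]$, we have $\PP^*\big[\min_{S\in\cS}\varrho(D_{\la^2s},\kappa_s(S))>\ep\big]\le\ep$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\eta$ be a small multiple of $\ep$. We first start at time $0$ from a possibly random set. Take a smooth $f(\xi)\in[0,1]$ which vanishes at $0$ and equals $1$ outside $\BB_{\ep/2}$, including outside the chart. The function $\sum_iZ_i^2f$ is bounded by some $C_\ep$, uniformly in $\la$. By \eqref{mart} and the maximal inequality, the event
\[
E:=\{\nu_t(\BB_{\ep/2})\ge1-\eta\text{ for all }t\le3t_0\}
\]
fails with probability at most $(\EE^*[\nu_0(f)]+3C_\ep t_0)/\eta$. This is at most $\eta$ if $t_0$ is small and $\EE^*[\nu_0(f)]\le\eta^2/2$. Write $t_0=4a^\gamma$, and decrease $t_0$ so that $a\le a_0$ and $t_0\le\eta$.

Suppose that $\wi V_T=\alpha<a$ at a stopping time $T\le t_0$. Dividing Corollary \ref{small} by $\alpha$ gives, conditionally on the past,
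\[
\int_{T+\alpha^\gamma}^2\EE^*\big[\nu_t(\BB_1)\,;\ \wi V_t\le\sqrt\alpha\,\big]\,dt\le\alpha^{3\gamma}.
\]
So the probability that $E$ holds and that $\wi V$ has not reached $\sqrt\alpha$ by time $T+2\alpha^\gamma$ is at most $2\alpha^{2\gamma}$. Apply this to the successive levels $\alpha=\wi V_0,\wi V_0^{1/2},\wi V_0^{1/4},\dots$ which lie below $a$. The sum of $2\alpha^\gamma$ over these levels is at most $4a^\gamma=t_0$. Hence $\wi V$ is at least $a$ at some time before $t_0$, except with probability $2\eta$. Since $1/\wi V$ is a supermartingale, $\wi V$ afterwards stays above $b:=\eta a$, except with probability $\eta$. This proves (a).

For (b), put $\Theta_t:=\int_{\BB_1}\fint_{|e|\le r}|U(t,\xi+e)-U(t,\xi)|\,de\,d\xi$. Proposition \ref{estimate}, applied from time $t_0$, gives
\[
\int_{2t_0}^{3t_0}\EE^*\big[\Theta_t/\wi V_t\,;\ \wi V_{t_0}\ge b\big]\,dt\le Cr^\delta(1+b^{-1/2})\le\eta^2t_0
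\]
for a small fixed $r<\ep/2$. Take a grid of cubes of diameter $r$. Let $S_t$ be the union of those which meet $\BB_{\ep/2}$ and on which $U(t,\cdot)$ has mean greater than $1/2$. On each cube meeting $\BB_{\ep/2}$, the mean of $|U-\un_{S_t}|$ is at most the mean of $|U(t,\xi)-U(t,\xi')|$ over pairs of points of the cube. Therefore
\[
\mu\big(D_{\la^2t}\triangle\kappa_t(S_t)\big)/\mu(D_{\la^2t})\le1-\nu_t(\BB_{\ep/2})+C\,\Theta_t/\wi V_t .
\]
Let $\cS$ consist of all non-empty unions of grid cubes meeting $\BB_{\ep/2}$. Then the probability in (b), averaged over $s\in[2t_0,3t_0]$, is at most $\ep$.

For an entrance law, start at time $0$ from $N_\theta$ and let $\theta\to0$. The laws $N_{\theta+t}=N_tQ_\theta$ converge to $N_t$, and the events in (a) and (b) are open. So (a) and the averaged form of (b) pass to the limit.
\end{proof}

The \emph{model diffusion} $\bar X$ is generated by $\sum_i\bar Z_i^2$. By Lemma \ref{chart}(a), the $j$-th component of $\bar Z_i$ involves only $t$ and coordinates of degree less than $w_j$. So the $\bar Z_i$ are divergence free, and the equation for $\bar X$ is solved by successive integrations. Its flow and the inverse flow are polynomial in space, with coefficients having moments of all orders. As the coefficients converge locally, the rescaled process $X$ started from $x_0$ converges in law to $\bar X$ started from $0$.

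\begin{pro}\label{existence}
The set $\cN$ is non-empty and compact. If $\Lambda(D^n,\cdot)\to\delta_{x_0}$, then a subsequence of $(Q_t(D^n,\cdot))_{t>0}$ converges to an element of $\cN$. Under any $N\in\cN$, assertion (ii) of Theorem \ref{main} holds and $D_t\to\{x_0\}$ a.s.\ as $t\to0$.
\end{pro}

\begin{proof}
Fix $T>0$ and $\ep$, then $\la\le\la_0$ with $3\la^2<T$. By Lemmas \ref{early}(b) and \ref{lip}, all the $N_T$, and the $Q_T(D^n,\cdot)$ for large $n$, lie within distance $4\ep$ of mixtures of the laws
\[
Q_{T-\la^2s}(\kappa_s(S),\cdot),\qquad s\in[2t_0,3t_0],\ S\in\cS .
\]
These laws form a compact family, so their mixtures are tight. As $\ep$ is arbitrary, the $N_T$ and the $Q_T(D^n,\cdot)$ form a totally bounded, hence tight, family. Extract limits for rational $T$. By Lemma \ref{lip} the convergence extends to all $T>0$ and the semi-group relation is preserved. Together with \eqref{inter}, this proves the first two assertions.

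The lower bound in (ii) is Lemma \ref{early}(a) at rescaled time $1$. For the upper bound, convergence to $\bar X$ shows that $\nu_1(\BB_R)\ge1/2$ with high probability when $R$ is large and $\la$ is small. On this event $\wi V_1\le4|\BB_R|$.

Finally, let $f\ge0$ be smooth and vanish only at $x_0$. By \eqref{mart} and backward martingale convergence, $\Lambda(D_t,f)$ converges a.s.\ as $t\to0$. Its mean tends to $0$. So $\Lambda(D_t,\cdot)\to\delta_{x_0}$ a.s., which forces $\mu(D_t)\to0$.
\end{proof}

Conversely, the marginals of any process as in Theorem \ref{main}(i) form an entrance law, by \eqref{inter} and continuity at $0$. To complete (i), it remains to show that there is only one entrance law.

\section{Uniqueness of the entrance law}\label{secuniq}

We show that, at small scales, a dual process has a positive probability of almost containing any other one. A comparison of volumes will then force their laws to agree.

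By Lemma \ref{chart}(b), the fields $\pa_t,\bar Z_1,\dots,\bar Z_m$ and their brackets span $\RR^{1+d}$ everywhere. H\"ormander's theorem \cite{H} then asserts that distributional solutions of $\pm\pa_tp=\sum_i\bar Z_i^2p$ are smooth. We use two consequences. First, $\bar X_1$ has a continuous density $\bar p$ when $\bar X$ starts from $0$ at time $0$. Second, by the closed graph theorem, bounded solutions satisfy interior $C^1$ bounds in terms of their uniform norm. So the law of $\bar X_1$ is a Lipschitz function, in total variation, of the starting time and position near the origin.

\begin{lem}\label{kick}
Let $O$ be a non-empty bounded open set such that $\bar p>0$ on its closure. For any $\ep>0$ and under any entrance law,
\[
\liminf_{\la\to0}\ \PP^*\Big[\int_O(1-U(1,\xi))\,d\xi\le\ep\Big]>0 .
\]
\end{lem}

\begin{proof}
We may assume $\ep\le|O|/2$. Apply Lemma \ref{early}(b) with a small parameter $\eta$ in place of its $\ep$. With probability at least $1/2$, $D_{\la^2s}$ is within distance $\eta$ of $\kappa_s(S)$ for some $S\in\cS$. Condition on such a state and run \eqref{flow} from there.

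For each $S\in\cS$, fix a smooth probability density $f_S\le2/|S|$ supported in $S$. Let $p(t,\cdot)$ be the density of $\bar X_t$ when $\bar X_s$ has density $f_S$. Then $\pa_tp=\sum_i\bar Z_i^2p$, and the derivatives of $p$ are locally bounded, uniformly in $s$ and $S$. Moreover
\[
\int f_S\,(1-U(s,\cdot))\,d\xi\le C\eta,\qquad\|p(1,\cdot)-\bar p\|_{L^1}\le C\eta .
\]
Let $\chi(\xi):=\chi_0((R^{-w_j}\xi_j)_j)$, where $\chi_0\ge0$ is a cut-off function equal to $1$ near $0$. Take $R$ so large that $\chi=1$ on $O\cup\BB_1$. By homogeneity, $|\bar Z_i^2\chi|\le CR^{-2}$ for $t\in[0,1]$. With $\psi_i:=2\chi\bar Z_ip$,
\[
\Big(\pa_t+\sum_i\bar Z_i^2\Big)(\chi p)=\sum_i\bar Z_i\psi_i+p\sum_i\bar Z_i^2\chi .
\]

Let $\PP^\beta$ be the probability under which $\wi B$ has constant drift $\beta>0$ on $[s,1]$. Apply \eqref{scaled} to a cut-off function $\chi'\ge0$ equal to $1$ on the support of $\chi$. All terms other than the stochastic integral are bounded, so
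\[
\EE^\beta\int_s^1\wi\sigma_t(\chi')\,dt\le C_R/\beta .
\]
Next apply \eqref{scaled} to $1-U$ with the test function $\chi p$. The stochastic integral now has a minus sign, so its $\PP^\beta$-mean is non-positive. Since $Z_i\to\bar Z_i$, $\mu_\la\to1$ and $\bar Z_i$ is divergence free,
\[
\Big|\int(1-U)\,\bar Z_i\psi_i\,\mu_\la\,d\xi\Big|\le\wi\sigma_t(|\psi_i|)+o(1)\qquad\text{as }\la\to0 .
\]
We obtain
\[
\EE^\beta\int_O\bar p\,(1-U(1,\cdot))\,d\xi\le C\eta+CR^{-2}+C_{R,\eta}/\beta+o(1).
\]
Choose $\eta$, then $R$, then $\beta$, so that the right-hand side is at most $(\ep/2)\inf_O\bar p$ for small $\la$. The event of the lemma then has $\PP^\beta$-probability at least $1/2$. By the Cauchy--Schwarz inequality, its $\PP$-probability is at least $e^{-\beta^2}/4$. On this event $\wi V_1\ge|O|/4$, while $\wi V_s$ is bounded above. So the density $\wi V_1/\wi V_s$ of $\PP^*$ is bounded below there.
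\end{proof}

\begin{pro}
The set $\cN$ has exactly one element.
\end{pro}

\begin{proof}
By the Krein--Milman theorem, it is enough to prove that two extreme points $N,N'$ of $\cN$ coincide. The function $\theta_t(D):=\mu(D)/(t^{q/2}+\mu(D))$ belongs to $\cL$. Exchanging $N$ and $N'$ if necessary, we may assume that
\begin{equation}\label{order}
N_t[\theta_t]\le N'_t[\theta_t]\quad\text{along a sequence of times }t\to0 .
\end{equation}

\smallskip\noindent\emph{Step 1: a nested pair.} Fix $\ep\in(0,1/4)$. Choose $O$ as in Lemma \ref{kick} with $\int_O\bar p>1-\ep^2/2$. By convergence to $\bar X$ and Lemma \ref{early}(a), there is $b>0$ such that, for small $\la$, the event
\[
\wi V_1\ge b,\qquad\nu_1(O)\ge1-\ep
\]
has $N'_{\la^2}$-probability at least $1-\ep$. By Lemma \ref{kick} and Theorem \ref{main}(ii), there are $c,R>0$ such that, for small $\la$, the event
\[
\wi V_1\le R,\qquad\mu(\kappa_1(O)\setminus D)\le\ep b\,v_\la
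\]
has $N_{\la^2}$-probability at least $c$. Draw $D'$ and $D$ independently from $N'_{\la^2}$ and $N_{\la^2}$, conditioned on these two events. Put $D'':=D\cap D'$. Then
\[
\varrho(D',D'')\le2\ep,\qquad\mu(D'')/\mu(D)\ge c':=b/(2R).
\]

From time $\la^2$, let $D''\subset D$ evolve by \eqref{flow} with the same $B$. Let $\mathbf P$ and $\mathbf P''$ be the Doob transforms by $\mu(D_t)$ and by $\mu(D''_t)$. Under $\mathbf P$, the ratio $\rho_t:=\mu(D_t'')/\mu(D_t)$ is a martingale with values in $[0,1]$, and $\mathbf P''$ has density $\rho_t/\rho_{\la^2}$ up to time $t$. Under $\mathbf P''$, we have two facts:
\begin{itemize}
\item the law of $D_t''$ is within distance $7\ep$ of $N'_t$, by Lemma \ref{lip};
\item the law $\pi^\la_t$ of $D_t$ satisfies $\pi_t^\la\le N_t/(cc')$.
\end{itemize}

\smallskip\noindent\emph{Step 2: the law of the larger set.} Write $\lim_\la$ for the limit along a fixed free ultrafilter on a sequence $\la\to0$. By the domination just noted, the setwise limit $\pi_t:=\lim_\la\pi^\la_t$ is a probability. The function $a(t):=\lim_\la\mathbf E[\rho_t^2]$ is non-decreasing. For $s<t$ and $0\le F\le1$, the Markov property gives
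\[
\pi^\la_t[F]-\pi^\la_s[Q_{t-s}F]=\mathbf E\big[(\rho_t-\rho_s)F(D_t)/\rho_{\la^2}\big].
\]
Therefore
\[
\|\pi_t-\pi_sQ_{t-s}\|_{\mathrm{tv}}\le\sqrt{a(t)-a(s)}\,/\,c' .
\]
It follows that $\pi_sQ_{t-s}$ converges in total variation as $s\to0$. The limit $\widehat N_t$ satisfies $\widehat N_tQ_r=\widehat N_{t+r}$ and $\widehat N_t\le N_t/(cc')$. The last bound shows that $\widehat N_t\Lambda\to\delta_{x_0}$ as $t\to0$, so $\widehat N\in\cN$ by \eqref{inter}. It also shows that $N$ is a non-trivial convex combination of $\widehat N$ and of another entrance law. As $N$ is extreme, $\widehat N=N$. Hence
\[
\|\pi_t-N_t\|_{\mathrm{tv}}\le\sqrt{a(t)-a(0+)}\,/\,c'\ \longrightarrow\ 0\qquad(t\to0).
\]

\smallskip\noindent\emph{Step 3: comparison of volumes.} Along the sequence in \eqref{order}, the first two steps give
\[
\lim\nolimits_\la\mathbf E''[\theta_t(D_t)-\theta_t(D''_t)]\le7\ep+o(1).
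\]
With $y:=\mu(D_t)/t^{q/2}$, the difference inside the expectation is at least $(1-\rho_t)\,y/(1+y)^2$. Let $\eta>0$. By Theorem \ref{main}(ii) there is $k>0$, \emph{independent of $\ep$}, such that $N_t[y/(1+y)^2<k]\le\eta$ for small $t$. Using Step 2 again,
\[
\lim\nolimits_\la\mathbf E''[1-\rho_t]\le\eta+7\ep/k+o(1).
\]
Now let $T>0$ and $F\in\cL$. We have
\[
N_T[F]=N_t[Q_{T-t}F]=\lim\nolimits_\la\mathbf E''[Q_{T-t}F(D_t)]+o(1).
\]
By Lemma \ref{lip}, replacing $D_t$ with $D_t''$ changes the integrand by at most $3(1-\rho_t)$. The resulting expectation is $\mathbf E''[F(D''_T)]$, which is within $7\ep$ of $N'_T[F]$. Letting $t\to0$ along the sequence,
\[
|N_T[F]-N'_T[F]|\le3\eta+21\ep/k+7\ep .
\]
Let $\ep\to0$ and then $\eta\to0$ to get $N=N'$.
\end{proof}

Assertions (i) and (ii) of Theorem \ref{main} are now proved.

\section{Covering times}\label{seccov}

Here $(\mathrm H_x)$ is assumed at every point, and we prove the tail bound of Theorem \ref{sst}. We first study the untransformed equation \eqref{flow}. Let $T$ be its hitting time of the absorbing states $\emptyset$ and $M$.

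\begin{lem}\label{absorb}
As $t\to\infty$, $\PP[T>t]$ tends to $0$ uniformly in $D_0\in\cD$.
\end{lem}

\begin{proof}
\emph{Small sets vanish.} Take $s=0$ in Corollary \ref{small}, and sum over finitely many charts, with fixed scales, which cover $M$ during a short time. After decreasing $\gamma$, we get for small $V_0$
\[
\int_{V_0^\gamma}^{2V_0^\gamma}\EE\big[V_t\,;\ V_t\le V_0^{2/3}\big]\,dt\le V_0^{1+2\gamma}.
\]
By Markov's inequality and $\EE[V_t]=V_0$, some $t\le2V_0^\gamma$ satisfies
\[
\PP\big[V_t>V_0^{1+\gamma/2}\big]\le V_0^{\gamma/2}+V_0^{1/3}.
\]
Apply this at the successive hitting times of the levels $V_0^{(1+\gamma/2)^k}$. The durations and the failure probabilities are summable, and their sums tend to $0$ with $V_0$. Since $V$ is continuous, there is $a\in(0,1/2)$ such that $\PP[T\le1]\ge1/2$ when $V_0\le a$. By passing to complements, the same holds when $V_0\ge1-a$.

\smallskip\noindent\emph{Other sets move.} We claim that $\EE[(V_1-V_0)^2]\ge c>0$ whenever $V_0\in[a,1-a]$. Otherwise there are solutions $u^n$ with such initial volumes and $\EE\int_0^1\sigma^n_t(M)^2dt\to0$. We may assume that $u_0^n$ converges weakly to some $w_0$. Put $w_t:=P_t^\dagger w_0$. By \eqref{mild}, $\ip{u_t^n}{f}\to\ip{w_t}{f}$ in probability for $t\le1$ and bounded $f$.

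Since $\sigma^n_t=|Au^n_t|$, we have $A_iw=0$ on $(0,1)\times M$ for $i\geq1$. The equation $\pa_tw=L^\dagger w$ then reduces to $(\pa_t+A_0)w=0$. So all brackets annihilate $w$. As $M$ is connected, $w$ is a constant, which belongs to $[a,1-a]$.

Fix a chart with $2\la^2\le1$. For any fixed $r$, the averages $\fint_{|e|\le r}U^n(t,\xi+e)\,de$ converge in probability to $w$. But $|U^n-w|\ge a$ everywhere. This contradicts Proposition \ref{estimate} when $r$ is small, and proves the claim.

The martingale $V$ is bounded by $1$, so $V_0,\dots,V_{n-1}$ all lie in $[a,1-a]$ with probability at most $1/(cn)$. Together with the first part, this bounds $\PP[T\le t]$ from below for some $t$, uniformly in $D_0$. The Markov property concludes.
\end{proof}

For $D_0\in\cD_+$, we have $\PP^*[\tau^*>t]\le\PP[T>t]/V_0$. This tends to $0$ uniformly over sets whose volume is bounded below.

By Lemma \ref{early}(a) and compactness, there are an open cover $W_1,\dots,W_n$ of $M$ and $t_1,b_1>0$ such that $Q_{t_1}(D',\{\mu\ge b_1\})\ge1/2$ for every $D'\in\cD_+$ contained in one of the $W_k$. Any $D\in\cD_+$ contains such a $D'$ with $\mu(D')\ge\mu(D)/n$. Since \eqref{flow} preserves inclusions,
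\[
Q_{t_1}(D,\{\mu\ge b_1\})\ge\frac{\mu(D')}{\mu(D)}\,Q_{t_1}(D',\{\mu\ge b_1\})\ge\frac1{2n}.
\]
Hence $\PP^*[\tau^*\le t_2]\ge1/(4n)$ for some $t_2$ and all $D_0\in\cD_+$. The Markov property gives a uniform exponential bound. It extends to singletons, because the dual enters $\cD_+$ at once.

\section{Intertwining}\label{secint}

It remains to couple the dual with $X$. We follow the skeleton construction of Diaconis and Fill \cite{DF}, as adapted to diffusions in \cite{M1}.

Let $D_0$ be a random element of $E^*$ which, if it is a singleton $\{x\}$, satisfies $(\mathrm H_x)$. The law of the dual started from $\{x\}$ is measurable in $x$, since its marginals are limits of those started from small balls. Relation \eqref{inter} holds at such singletons by the definition of entrance laws.

Fix $h=2^{-n}$ and draw $X_0$ from $\Lambda(D_0,\cdot)$. Suppose that both processes have been constructed up to time $kh$. First continue $X$ up to time $(k+1)h$, using its own transition mechanism. Then consider an auxiliary pair consisting of a dual path of duration $h$ started from $D_{kh}$, and of a point drawn from $\Lambda$ at the end of this path. Continue $D$ according to the conditional law of the path, given that the point is $X_{(k+1)h}$.

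By \eqref{inter}, the auxiliary point has law $\Lambda P_h(D_{kh},\cdot)$. An induction then shows that $D$ is a dual process, and that $X_{kh}$ has law $\Lambda(D_{kh},\cdot)$ given $D_{[0,kh]}$. Thus, for $t,s\in h\mathbb N$ and bounded continuous $H$ and $f$,
\begin{align*}
\EE\big[H(D_{[0,t]})\,\big(f(X_t)-\Lambda(D_t,f)\big)\big]&=0,\\
\EE\big[H(X_{[0,t]},D_{[0,t]})\,\big(f(X_{t+s})-P_sf(X_t)\big)\big]&=0 .
\end{align*}
The laws of the continuous paths $X$ and $D$ do not depend on $n$, so their joint laws are tight. In any limit the two identities hold at dyadic times, and by continuity at all times.

The second identity says that $X$ is Markovian in the joint filtration. The first extends to finite stopping times of $D$, by dyadic approximation from above. This proves Theorem \ref{main}(iii).

Under the assumption of Theorem \ref{sst}, take $D_0=\{X_0\}$. The time $\tau^*$ is finite by Section \ref{seccov}, and it is a stopping time of a filtration in which $X$ is Markovian. Given $D_{[0,\tau^*]}$, the law of $X_{\tau^*}$ is $\Lambda(M,\cdot)=\mu$. So $X_{\tau^*}$ has law $\mu$ and is independent of $\tau^*$. This completes the proof of Theorem \ref{sst}.

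\appendix
\section{Graded coordinates}

Lemma \ref{chart} is a form of the classical nilpotent approximation \cite{BS,He}. We include a proof adapted to our chart.

By the Jacobi identity, $[\fg_k,\fg_l]\subset\fg_{k+l}$ and $[A_0,\fg_k]\subset\fg_{k+2}$. Let $g$ be the composition of flows which defines $\kappa_t(\xi)=g(x_0)$. Transport tangent vectors from $g(x_0)$ to $x_0$ by the inverse of the differential of $g$, and express them in the basis $(\la^{w_j}Y_j(x_0))_j$.

For $Z\in\fg_k$, the vector $\la^kZ$ is transported to $\la^k(g^*Z)(x_0)$. In its Taylor expansion, a monomial of degree $l$ in $(t,\xi)$ comes with the factor $\la^{k+l}$ and with an element of $\fg_{k+l}(x_0)$. The $j$-th coordinate of this element vanishes if $w_j>k+l$. So the $j$-th coordinate of the transported vector converges, locally in $C^\infty$, to a homogeneous polynomial of degree $w_j-k$. It is understood to be zero if this degree is negative.

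The same argument applies to $\pa_{\xi_j}\kappa_t(\xi)$, which is transported to the pull-back of $\la^{w_j}Y_j$ by the last $d-j$ flows. The matrix with these columns therefore converges. The $(i,j)$ entry of its limit is homogeneous of degree $w_i-w_j$, and the limit is the identity at the origin. Such a matrix is unipotent, and its inverse has the same form.

Multiplying by this inverse, we see that $\la^kZ$ converges in the chart to a field whose $j$-th component is homogeneous of degree $w_j-k$. This proves (a). The limit $\bar Y_j$ equals $\pa_{\xi_j}$ at the origin, so the matrix of the $\bar Y_j$ is again unipotent, which proves (b). Finally, if $\mu_*(t,\xi)$ is the density of $\mu$ in the chart with $\la=1$, its density at scale $\la$ is $\la^q\mu_*(\la^2t,(\la^{w_j}\xi_j)_j)$. This gives (c), with $v_\la=\la^q\mu_*(0,0)$.

\end{document}
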